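# Henkin quantifiers have no calculi of bounded arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonical Gentzen-type calculi with $(n,k)$-ary quantifiers were introduced by Avron and Zamansky, who hoped that an extension of their theory would reach Henkin quantifiers. Baaz and Lolić later showed that these quantifiers have no locally sound analytic calculi of the usual kind. In this paper we show that the obstacle does not depend on analyticity. For every $m\ge4$ we give a sequent about the simplest Henkin quantifier which is proved by merely composing Skolem functions. Any extension of first-order logic by extensional quantifiers and finitary schematic rules of arity at most $m$ which proves this sequent also proves a sequent with a finite countermodel. Cuts, auxiliary quantifiers and non-recursive sets of rules are all allowed. The same construction excludes strongly sound infinitary calculi, and it strengthens the theorem of Shelah and Steinhorn on the Magidor–Malitz quantifier. It also yields a version of Lindström's second theorem in which bounded arity replaces recursive enumerability.

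## Introduction

A generalized quantifier is called *$(n,k)$-ary* if it binds $k$ variables in $n$ formulas. Thus "there are infinitely many" is $(1,1)$-ary, and "there are as many … as …" is $(2,1)$-ary. The Magidor–Malitz quantifier [15] is $(1,2)$-ary: $Q^2xy\,\psi$ says that $\psi$ holds of all pairs from some uncountable set. The simplest Henkin quantifier [8, 10] is $(1,4)$-ary:

$$Hxx'yy'\,\psi(x,x',y,y')\quad\text{means}\quad\exists f\,\exists g\,\forall x\,\forall x'\ \psi(x,x',f(x),g(x')).$$

Gentzen's rules for $\forall$ and $\exists$ mention only schematic formulas, terms and individual eigenvariables. One would like to know which other quantifiers can be governed by such rules. Building on the propositional theory of [2], Avron and Zamansky [3] defined canonical rules for $(n,k)$-ary quantifiers. For $k\le1$ they proved the equivalence of coherence, strong cut-elimination and the existence of a strongly characteristic two-valued non-deterministic matrix. They proposed to treat $k>1$ and equality next, with Henkin quantifiers and counting quantifiers in view. The equivalence was extended to all $k$ in [4], but this did not produce rules for $H$.

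By an observation of Ehrenfeucht (see [8, 10]), the valid sentences with $H$ are not recursively enumerable. The realistic aim is therefore a calculus for elementary reasoning with Skolem functions. López-Escobar [14] gave one which uses function parameters. Baaz and Lolić [5] constructed analytic calculi which are sound only globally, and showed that locally sound analytic calculi of the usual kind do not exist. This leaves room for calculi with essential cuts, non-analytic axioms or auxiliary quantifiers. Such axioms can be effective, as Keisler's axiomatization of "uncountably many" shows [9]. The closest negative result on general schemata is due to Shelah and Steinhorn [18]: the logic of $Q^2$ cannot be axiomatized by finitely many of them.

In this paper we consider arbitrary sets of schematic rules. We ask only for a bound $m$ on the number of arguments of a schematic letter and on the number of variables bound by a quantifier. Every finite calculus has such a bound. We prove the following, in each case allowing auxiliary quantifiers.

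1. For each $m\geq 4$, an explicit sequent with a short cut-free proof from the Skolem rules for $H$ is unprovable in every finitary calculus of arity $m$ which is sound over finite structures. It is also unprovable in every strongly sound infinitary calculus of arity $m$ (Theorem 4.1).
2. The logic of $Q^2$ has no complete calculus of bounded arity, even with strongly sound infinitary rules (Theorem 4.3).
3. No logic which expresses finiteness has a complete finitary calculus of bounded arity (Theorem 4.6). Over countable structures, a relativizing logic of bounded arity has such a calculus exactly when its quantifiers are first-order definable (Theorem 4.7).

The three results come from one non-standard semantics, in which a function of $m+1$ arguments exists locally but not globally. The use of a twisted linear system with many symmetries goes back to Cai, Fürer and Immerman [6], and Hella [7] used such systems against quantifiers of bounded arity. Those are results on definability. Here the symmetries are used to validate all sound *rules* of bounded arity at once. The language of local and global sections is borrowed from [1].

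## 1. Preliminaries

An $(n,k)$-ary quantifier $Q$, where $n\ge1$ and $k\ge0$, forms formulas $Qx_1\dots x_k(\psi_1,\dots,\psi_n)$, with $x_1,\dots,x_k$ distinct. Following Lindström [12], we interpret it by an isomorphism-closed class $\tilde Q$ of tuples $\langle D,P_1,\dots,P_n\rangle$, where $D\ne\emptyset$ and $P_j\subseteq D^k$. The formula is true if the domain, together with the relations defined by the $\psi_j$ in the variables $\bar x$, belongs to $\tilde Q$. The classical connectives are quantifiers with $k=0$.

Throughout, $\mathbf Q$ is a set of interpreted quantifiers which includes the classical connectives, $\forall$ and $\exists$. The language $L(\mathbf Q)$ has equality, countably many variables, and infinitely many predicate and function symbols of each arity $j\geq 0$. We write $L(H)$ and $L(Q^2)$ when there is just one further quantifier.

Substitution is written $\psi\{\bar t/\bar x\}$, and renames bound variables when necessary. If $s$ is an assignment, $s(\bar b/\bar x)$ is the assignment modified to send $\bar x$ to $\bar b$. For a term, formula or sequent $\alpha$, we denote by $s[\alpha]$ the set of values which $s$ gives to the free variables of $\alpha$.

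Sequents are finite. A sequent is *valid in a structure* if it holds there under all assignments. The letter $\mathcal K$ denotes one of three classes: the finite structures, the countable structures (finite ones included), or all structures. A sequent is *$\mathcal K$-valid* if it is valid in every member of $\mathcal K$.

## 2. Schematic systems with $(n,k)$-ary quantifiers

As in [3], we describe a rule by an instance in which predicate symbols stand for formulas, constants for terms, and variables for eigenvariables. We put no restriction on the shape of the premises or the conclusion.

**Definition 2.1.** A *schematic rule* is an expression $\Theta/C$, where $\Theta$ is a set of sequents and $C$ is a sequent, in which only finitely many predicate and function symbols occur altogether. These symbols are its *letters*; equality is not a letter. The rule is *finitary* if $\Theta$ is finite, and an *axiom* if $\Theta$ is empty.

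**Definition 2.2.** An *instantiation* $\chi$ of a rule assigns to each $j$-ary letter a list $\bar x$ of $j$ distinct variables. It also assigns a formula $\chi[p]$ to each predicate letter $p$, and a term $\chi[f]$ to each function letter $f$. The free variables of $\chi[p]$ or $\chi[f]$ outside the corresponding list are the *parameters* of $\chi$. No parameter may occur in the rule.

We obtain $\chi[\alpha]$ from $\alpha$ by replacing, from the inside out, each $f(\bar t)$ by $\chi[f]\{\bar t/\bar x\}$ and each $p(\bar t)$ by $\chi[p]\{\bar t/\bar x\}$. The inference from $\chi[\Theta]$ to $\chi[C]$ is an *application* of the rule. The variables of the rule may be renamed injectively beforehand, and bound variables may be renamed afterwards.

**Definition 2.3.** A *calculus* over $L(\mathbf Q)$ is any set of schematic rules. It is *finitary* if all its rules are. A proof is a well-founded tree of applications. A calculus has *arity at most $m$* if all its letters have at most $m$ arguments and every quantifier in $\mathbf Q$ binds at most $m$ variables. It has *bounded arity* if this holds for some $m$.

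**Examples 2.4.**

1. Side formulas are $0$-ary predicate letters. The rules for $\forall$ are
$$\{p(a)\Rightarrow\}\,/\,\forall x\,p(x)\Rightarrow\qquad\qquad\{\Rightarrow p(y)\}\,/\Rightarrow\forall x\,p(x),$$
with any number of side formulas added. The constant $a$ stands for an arbitrary term, and the condition on parameters is the eigenvariable condition. Gentzen's LK, with cut and equality, has arity 1.
2. Every canonical calculus of [3] has bounded arity. This remains true if equality or function letters are admitted in the premises.
3. Keisler's axioms [9] and the induction rule for the ancestral have arity 2. In general, finitely many quantifiers and finitely many rules with side formulas give a calculus of bounded arity.

**Notation.** $\mathrm{LK}(\mathbf Q)$ is LK with cut and equality, together with the following extensionality axiom for each $Q\in\mathbf Q$:

$$\{\forall\bar x\,(p_j(\bar x)\leftrightarrow q_j(\bar x))\}_{j\le n},\ Q\bar x(p_1(\bar x),\dots,p_n(\bar x))\Rightarrow Q\bar x(q_1(\bar x),\dots,q_n(\bar x)).$$

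**Definition 2.5.** A calculus $G$ over $L(\mathbf Q)$ is

- *strongly sound* over $\mathcal K$ if, whenever the premises of a rule are valid in a member of $\mathcal K$, so is its conclusion;
- *sound* over $\mathcal K$ if every sequent provable in $G\cup\mathrm{LK}(\mathbf Q)$ is $\mathcal K$-valid;
- *correct* over $\mathcal K$ if it is strongly sound, or is finitary and sound.

Strong soundness implies soundness. For a calculus containing $\mathrm{LK}(\mathbf Q)$, soundness is a condition on its theorems alone. The next proposition extracts from it what we need to know about the rules.

**Proposition 2.6.** *Let $G$ be correct over $\mathcal K$. Let $\chi$ be an instantiation of a rule $\Theta/C$ of $G$ such that all sequents in $\chi[\Theta]$ are provable. Let $M\in\mathcal K$ and let $s$ be an assignment in $M$. Let $\mathfrak A$ be a structure with the same domain, such that for every function letter $f$ and all $\bar b$, $f^{\mathfrak A}(\bar b)$ is the value of $\chi[f]$ in $M$ under $s(\bar b/\bar x)$. If $\Theta$ is valid in $\mathfrak A$, then so is $C$.*

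*Proof.* See Appendix A.

Next we describe the elementary reasoning with $H$ which a calculus ought to capture.

**Definition 2.7.** The system LKH extends $\mathrm{LK}(H)$ by the *Skolem rules*

$$\frac{\Gamma,\ \forall x\forall x'\,\psi(x,x',f(x),g(x'))\Rightarrow\Delta}{\Gamma,\ Hxx'yy'\,\psi\Rightarrow\Delta}\qquad\frac{\Gamma\Rightarrow\Delta,\ \forall x\forall x'\,\psi(x,x',t,t')}{\Gamma\Rightarrow\Delta,\ Hxx'yy'\,\psi}$$

Here $f,g$ are distinct function symbols absent from the conclusion, $x'$ does not occur in $t$, and $x$ does not occur in $t'$.

The right rule is schematic. The left rule is not, because $f$ and $g$ are function eigenvariables.

Write $HR$ for $Hxx'yy'\,R(x,x',y,y')$. For an $\ell$-ary function symbol $h$, let $\mathrm{Hom}_\ell$ be the sentence

$$\forall x\,\forall x'\,\forall\bar y\,\forall\bar y'\ \Big(\bigwedge_{i=1}^{\ell}R_i(x,x',y_i,y_i')\ \to\ R_0(x,x',h(\bar y),h(\bar y'))\Big),$$

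and let $S_\ell$ be the sequent

$$\mathrm{Hom}_\ell,\ HR_1,\dots,HR_\ell\ \Rightarrow\ HR_0 .$$

**Proposition 2.8.** *Each $S_\ell$ is valid and has a cut-free proof in* LKH.

*Proof.* From $\mathrm{Hom}_\ell$ and the formulas $\forall x\forall x'R_i(x,x',f_i(x),g_i(x'))$, LK derives without cuts

$$\forall x\forall x'\,R_0\big(x,x',h(f_1(x),\dots,f_\ell(x)),h(g_1(x'),\dots,g_\ell(x'))\big).$$

Apply the right rule once and the left rule $\ell$ times. Both preserve validity. ∎

## 3. The semantic framework

Let $\kappa$ be a positive integer or $\omega$. A set is *small* if it has fewer than $\kappa$ elements.

### 3.1. Obstructions

A family of functions is *compatible* if any two of them agree on the intersection of their domains.

**Definition 3.1.** Let $A$ be $\mathbb Z$ or $\mathbb Z/2$. Let $(I_z)_{z\in Z}$ be a non-empty family of subsets of a set $I$; the elements of $Z$ are called *sites*. For each site $z$, let $N_z$ be a subgroup of $A^{I_z}$ and let $C_z$ be a coset of $N_z$. A *section* over $Y\subseteq Z$ is a compatible family $(a_z)_{z\in Y}$ with $a_z\in C_z$. Put

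$$N=\{d\in A^I : d|I_z\in N_z\text{ for all }z\in Z\}.$$

These data form a *$\kappa$-obstruction* if:

- **(O1)** There is no section over $Z$.
- **(O2)** If $Y\subseteq Y'\subseteq Z$ and $Y'$ is small, every section over $Y$ extends to a section over $Y'$.
- **(O3)** If $Y\subseteq Z$ is small and $(a_z)_{z\in Y}$ is compatible with $a_z\in N_z$, then some $d\in N$ satisfies $d|I_z=a_z$ for all $z\in Y$.

**Lemma 3.2.** *For every finite $\kappa$ there is a $\kappa$-obstruction with $A$, $I$ and $Z$ finite.*

*Proof.* We use a large version of the parity square of [16]. Take an odd $q>\kappa$. Let $A=\mathbb Z/2$, and let $I$ be the set of cells of a $q\times q$ array. The sites are its lines, that is, its rows and columns, and $I_z$ is the set of cells of $z$. Let $N_z$ consist of the vectors with sum 0. Let $C_z$ consist of those with sum 0 if $z$ is a row, and those with sum 1 if $z$ is a column.

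A section over $Z$ would be an array whose entries sum to 0 by rows and to 1 by columns. This proves (O1).

For (O2), add one line at a time. The new line crosses some line outside $Y'$. The cell where they cross is unconstrained, so it can be used to adjust the sum.

For (O3), choose a row and a column outside $Y$. Fill the remaining $(q-1)\times(q-1)$ array with the given values where there are any, and with 0 elsewhere. This array extends uniquely to a $q\times q$ array in which every line has sum 0. The extension agrees with each $a_z$, since $a_z$ has sum 0. ∎

**Lemma 3.3.** *There is an $\omega$-obstruction.*

*Proof.* There are injections $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\beta|\alpha$ and $e_\alpha$ differ at only finitely many points whenever $\alpha<\beta$. This is the standard construction of an Aronszajn tree [11, proof of Theorem II.5.9].

Let $A=\mathbb Z$, $I=Z=\omega_1$ and $I_\alpha=\alpha$. Let $N_\alpha$ consist of the finitely supported functions, and let $C_\alpha=e_\alpha+N_\alpha$.

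The union of a section over $Z$ would be a function $\omega_1\to\mathbb Z$ which is finite-to-one on every countable ordinal. But some value is taken infinitely often, and its first $\omega$ occurrences lie below a countable ordinal. This proves (O1).

A compatible family over a finite $Y$ consists of restrictions of one function on $\alpha=\max Y$, where $\max\emptyset=0$. For (O2), extend this function to $\beta=\max Y'$ by the values of $e_\beta$, and take restrictions. For (O3), extend it by zeros. ∎

### 3.2. The structures associated with an obstruction

Fix $m\ge1$, put $\ell=m+1$, and fix a $\kappa$-obstruction and a site $z_0$. Let $W=N\times\{j:j<\kappa\}$. We call $w=(d,j)$ a *name* of $d$, and write $d_w=d$. Thus each $d\in N$ has $\kappa$ names. Put

$$W_z=\{w\in W: d_w|I_z\ne0\}.$$

Let $F_z$ be the group of finitely supported functions $u:W_z\to A$. For $u\in F_z$ put

$$\partial_z u=\sum_{w\in W_z}u(w)\cdot d_w|I_z\ \in N_z .$$

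The domain $D$ is the disjoint union of $Z$, $W$, an arbitrary extra set $E$, and the following elements:

- the *nodes* $\langle0,z,a\rangle$, for $z\in Z$ and $a\in C_z$;
- the *nodes* $\langle i,z,u\rangle$, for $1\le i\le\ell$, $z\in Z$ and $u\in F_z$;
- the *marks* $\langle i,w,a\rangle$, for $1\le i\le\ell$, $w\in W$ and $a\in A$.

The first two components of a node are its *colour* and its *site*. For $X\subseteq D$, let $\sigma(X)$ be the set of sites of the nodes in $X$.

Let $\Lambda$ be the group of finitely supported functions $\gamma:\{1,\dots,\ell\}\times W\to A$. It acts on marks and on nodes of positive colour by

$$\gamma\langle i,w,a\rangle=\langle i,w,a+\gamma(i,w)\rangle,\qquad\gamma\langle i,z,u\rangle=\langle i,z,u+\gamma(i,\cdot)|W_z\rangle,$$

and fixes all other elements of $D$.

Let $\pi(x)=x$ for $x\in Z$, and $\pi(x)=z_0$ for all other $x\in D$. For $0\le i\le\ell$, let $R_i(x,x',y,y')$ hold iff $y,y'$ are nodes of colour $i$, with sites $\pi(x),\pi(x')$, whose third components are compatible. These relations are $\Lambda$-invariant.

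**Definition 3.4.** A *base* is a relational structure $\mathfrak B$ on $D$ which includes $R_0,\dots,R_\ell$, and all of whose relations are $\Lambda$-invariant. A *selection* is an element $c$ of $\prod_{z\in Z}C_z$.

Given a base and a selection $c$, the structure $M_c$ expands $\mathfrak B$ by

$$h(\langle1,z,u_1\rangle,\dots,\langle\ell,z,u_\ell\rangle)=\langle0,\ z,\ c_z+\partial_zu_1+\dots+\partial_zu_\ell\rangle .$$

On all other tuples $h$ has the value $z_0$. All other function symbols, including constants, have the constant value $z_0$. Predicate symbols outside $\mathfrak B$ denote empty relations.

A selection $c$ is *good on* $X\subseteq D$ if its restriction to $\sigma(X)$ is a section. We write $c=_Xc'$ if $c$ and $c'$ agree on $\sigma(X)$.

For $\gamma\in\Lambda$ put $d_\gamma=\sum_{i,w}\gamma(i,w)\,d_w\in N$, and define the selection $\gamma c$ by $(\gamma c)_z=c_z-d_\gamma|I_z$.

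**Lemma 3.5.**

1. *Each $\gamma\in\Lambda$ is an isomorphism from $M_c$ to $M_{\gamma c}$ which preserves sites. The map $c\mapsto\gamma c$ preserves goodness on $X$ and the relation $=_X$.*
2. *If $X\subseteq Y\subseteq D$, $Y$ is small and $c$ is good on $X$, then some $c'=_Xc$ is good on $Y$.*
3. *Let $X\subseteq Y\subseteq D$, with $Y$ small and $|Y\setminus X|\le m$. If $c,c'$ are good on $Y$ and $c=_Xc'$, then some $\gamma\in\Lambda$ fixes $Y$ pointwise and satisfies $\gamma c=_Yc'$.*
4. *If the value of a term $t$ in $M_c$ under $s$ is a node, its site lies in $\sigma(s[t])$. If $c=_Xc'$ and $|s[t]\setminus X|\le m$, then $t$ has the same value under $s$ in $M_c$ and in $M_{c'}$.*

*Proof.* (1) Applying $\gamma$ to the arguments $\langle i,z,u_i\rangle$ of $h$ adds $d_\gamma|I_z$ to $\sum_i\partial_zu_i$, because names outside $W_z$ contribute nothing on $I_z$. Replacing $c$ by $\gamma c$ cancels this change. The remaining claims hold because $d_\gamma$ is a single function on $I$.

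(2) Apply (O2) to $\sigma(X)\subseteq\sigma(Y)$.

(3) The family $(c_z-c'_z)_{z\in\sigma(Y)}$ is compatible, so by (O3) it consists of restrictions of some $d\in N$. This $d$ vanishes on $I_z$ for every $z\in\sigma(X)$. Since $Y$ is small, $d$ has a name $w$ which occurs in no mark belonging to $Y$. Since $\ell>m$, some positive colour $i$ is not the colour of any node in $Y\setminus X$.

Let $\gamma$ have value 1 at $(i,w)$ and 0 elsewhere. Then $d_\gamma=d$, so $\gamma c=_Yc'$. The only elements moved by $\gamma$ are the marks $\langle i,w,a\rangle$ and the nodes $\langle i,z,u\rangle$ with $d|I_z\ne0$. No such mark is in $Y$. A node of colour $i$ in $Y$ belongs to $X$, so $d$ vanishes on $I_z$ for its site $z$. Hence $\gamma$ fixes $Y$ pointwise.

(4) A term which denotes a node of positive colour must be a variable. So if a subterm $h(t_1,\dots,t_\ell)$ has a value other than $z_0$, its arguments denote $\ell$ distinct members of $s[t]$ with a common site $z$. This gives the first claim. Under the hypothesis of the second claim, one of these $\ell$ nodes is in $X$, so $c_z=c'_z$. The claim follows by induction on $t$. ∎

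### 3.3. Local truth

By (O1), no selection is good everywhere. We therefore change the selection as a formula is evaluated, keeping it good on the elements currently mentioned.

Fix a base and a set $V$ of variables. If $\kappa=\omega$, then $V$ is the set of all variables; otherwise $V$ is small. All formulas in this subsection are written with variables from $V$. Thus an assignment maps every finite subset of $V$ to a small set. All quantifiers are assumed to bind at most $m$ variables.

**Definition 3.6.** We define $c,s\Vdash\varphi$ by induction on $\varphi$, for all $c$ which are good on $s[\varphi]$.

If $\varphi$ is atomic, it means that $M_c,s\models\varphi$.

Suppose that it has been defined for $\psi$, and let $\bar x$ be a list of $k\le m$ distinct variables. Let $X$ be the set of values under $s$ of the free variables of $\psi$ outside $\bar x$, and let $c$ be good on $X$. Call $c'$ *suitable for* $\bar b\in D^k$ if $c'=_Xc$ and $c'$ is good on $s(\bar b/\bar x)[\psi]$. Put

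$$\|\psi\|^{\bar x}_{c,s}=\{\bar b\in D^k:\ c',s(\bar b/\bar x)\Vdash\psi\ \text{ for some }c'\text{ suitable for }\bar b\}.$$

Then

$$c,s\Vdash Q\bar x(\psi_1,\dots,\psi_n)\quad\text{iff}\quad\langle D,\|\psi_1\|^{\bar x}_{c,s},\dots,\|\psi_n\|^{\bar x}_{c,s}\rangle\in\tilde Q .$$

A sequent $\Sigma$ is *forced* if, for every $s$ and every $c$ good on $s[\Sigma]$, the relation $c,s\Vdash\varphi$ fails for some $\varphi$ on its left or holds for some $\varphi$ on its right.

**Lemma 3.7.**

1. *Whether $c,s\Vdash\varphi$ depends only on the values of $s$ at the free variables of $\varphi$ and on the restriction of $c$ to $\sigma(s[\varphi])$.*
2. *For $\gamma\in\Lambda$: $c,s\Vdash\varphi$ iff $\gamma c,\gamma\circ s\Vdash\varphi$.*
3. *In Definition 3.6, every $\bar b$ has a suitable selection. For every suitable $c'$, we have $\bar b\in\|\psi\|^{\bar x}_{c,s}$ iff $c',s(\bar b/\bar x)\Vdash\psi$.*

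*Proof.* (1) Use induction on $\varphi$. The atomic case is Lemma 3.5(4). In the quantifier case, the set of selections suitable for $\bar b$ depends only on the data mentioned.

(2) Use induction on $\varphi$. The atomic case is Lemma 3.5(1). In the quantifier case, $\gamma$ maps the selections suitable for $\bar b$ at $(c,s)$ onto those suitable for $\gamma\bar b$ at $(\gamma c,\gamma\circ s)$. Hence it maps $\|\psi_j\|^{\bar x}_{c,s}$ onto $\|\psi_j\|^{\bar x}_{\gamma c,\gamma\circ s}$. Now use the closure of $\tilde Q$ under isomorphism.

(3) Put $s'=s(\bar b/\bar x)$ and $Y=s'[\psi]$. Then $X\subseteq Y$, $Y$ is small, and $|Y\setminus X|\le m$. A suitable selection exists by Lemma 3.5(2). If $c',c''$ are both suitable, Lemma 3.5(3) gives a $\gamma$ which fixes $Y$ pointwise and has $\gamma c'=_Yc''$. By (2) and (1),

$$c',s'\Vdash\psi\iff\gamma c',\gamma\circ s'\Vdash\psi\iff c'',s'\Vdash\psi.\qquad∎$$

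When $k=0$, the selection $c$ itself is suitable. So by (3), $\Vdash$ treats the connectives classically.

A proof is *within $V$* if its sequents, the rules it applies, their instantiations and the resulting instances are all written with variables from $V$. If $\kappa=\omega$, every proof is within $V$. A proof in a finitary calculus is finite, and so is within some finite set of variables.

**Theorem 3.8.** *Let $G$ have arity at most $m$ and be correct over $\mathcal K$. Suppose that the structures with domain $D$ belong to $\mathcal K$. Then every sequent with a proof in $G$ within $V$ is forced.*

*Proof.* See Appendix A.

**Corollary 3.9.** *Under the same assumptions, let $\Gamma$ and $\Delta$ consist of sentences in the vocabulary of $\mathfrak B$. Suppose that those in $\Gamma$ are true in $\mathfrak B$ and those in $\Delta$ are false. Then $\mathrm{Hom}_\ell,\Gamma\Rightarrow\Delta$ has no proof in $G$ within $V$.*

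*Proof.* For $\varphi$ in the vocabulary of $\mathfrak B$, an induction using Lemma 3.7(3) shows that $c,s\Vdash\varphi$ iff $\mathfrak B,s\models\varphi$. Every selection is good on $\emptyset$. By Theorem 3.8, it therefore suffices to show that $c,s\Vdash\mathrm{Hom}_\ell$.

This is a universal sentence. Applying Lemma 3.7(3) to each of its quantifiers, we need only check that its matrix holds in $M_c$ whenever $c$ is good on the values of its variables.

Assume that the antecedent of the matrix holds. Then $y_i=\langle i,z,u_i\rangle$ and $y_i'=\langle i,z',u_i'\rangle$, where $z=\pi(x)$ and $z'=\pi(x')$, and $u_i,u'_i$ agree on $W_z\cap W_{z'}$. If $d_w$ is non-zero at a point of $I_z\cap I_{z'}$, then $w\in W_z\cap W_{z'}$. Hence $\partial_zu_i$ and $\partial_{z'}u_i'$ are compatible. Since $c$ is good, $c_z$ and $c_{z'}$ are compatible too. Adding, we get $R_0(x,x',h(\bar y),h(\bar y'))$. ∎

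## 4. Quantifiers without calculi of bounded arity

### 4.1. Henkin quantifiers

Now we come to the main theorem.

**Theorem 4.1.** *Let $m\ge4$ and $H\in\mathbf Q$, and let $G$ be a calculus over $L(\mathbf Q)$ of arity at most $m$. Suppose that either*

1. *$G$ is finitary and sound over finite structures, or*
2. *$G$ is strongly sound over all structures.*

*Then $G$ does not prove $S_{m+1}$.*

*Proof.* Suppose that $G$ proves $S_{m+1}$. In case (1) the proof is within a finite set $V$; take $\kappa=|V|+1$ and the obstruction of Lemma 3.2. In case (2) take $\kappa=\omega$ and the obstruction of Lemma 3.3. Let $E=\emptyset$ and $\mathfrak B=\langle D,R_0,\dots,R_\ell\rangle$. In case (1) the set $D$ is finite.

For $i\ge1$, the sentence $HR_i$ is true in $\mathfrak B$: take $f(x)=g(x)=\langle i,\pi(x),0\rangle$.

Suppose that $f,g$ witness $HR_0$. For $z\in Z$, the relation $R_0(z,z,f(z),g(z))$ gives $f(z)=g(z)=\langle0,z,a_z\rangle$ for some $a_z\in C_z$. The relations $R_0(z,z',f(z),g(z'))$ then say that $(a_z)_{z\in Z}$ is a section, contrary to (O1). So $HR_0$ is false in $\mathfrak B$.

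This contradicts Corollary 3.9. ∎

**Corollary 4.2.** *Let $\mathcal L$ be a set of sequents of $L(H)$ which is closed under the axioms and rules of* LKH, *and whose members are valid in all finite structures. Then $\mathcal L$ is not the set of theorems of any finitary calculus of bounded arity over $L(H)$.*

*Proof.* Such a calculus would be sound over finite structures, because $\mathcal L$ is closed under its rules and those of $\mathrm{LK}(H)$. It would also prove every $S_\ell$. ∎

This applies to the recursively enumerable set of theorems of LKH, to the set of all valid sequents, and to every logic closed under LKH between them.

**Remark.** The bound is exact: $S_{m+1}$ is itself a valid axiom of arity $m+1$. So for every $m\geq 4$, sound finitary calculi of arity $m+1$ prove more about $H$ than those of arity $m$.

**Remark.** The proof uses only the truth values of the sentences $HR_i$ in $\mathfrak B$. It therefore remains valid when they are replaced by equivalent sentences in the same vocabulary. In particular, it covers every partially ordered prefix with two existential variables $y,y'$ whose dependency sets are incomparable. Choose $x$ on which $y$ depends but $y'$ does not, and $x'$ on which $y'$ depends but $y$ does not. With the other variables vacuous, the prefix expresses $H$.

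### 4.2. The Magidor–Malitz quantifier

Under $\diamondsuit$, the logic $L(Q^2)$ is recursively axiomatizable [15]. Shelah and Steinhorn [18] proved that finitely many schemata never suffice. We show in ZFC that infinitely many rules, infinitely many premises and auxiliary quantifiers do not help, as long as the arity is bounded.

**Theorem 4.3.** *Let $Q^2\in\mathbf Q$. No calculus over $L(\mathbf Q)$ which has bounded arity and is correct over all structures proves all valid sequents of $L(Q^2)$.*

*Proof.* Let $m$ bound the arity, and put $\ell=m+1$. Take a unary predicate $Z$ and binary predicates $\le$, $\mathrm{Lev}_i$ and $\sqsubseteq_i$, for $0\le i\le\ell$. Let $\tau$ be the first-order sentence saying that $\le$ linearly orders $Z$, and that for each $i$:

- $\mathrm{Lev}_i$ is a partial function into $Z$, called the level;
- $\sqsubseteq_i$ is a partial order on the domain of $\mathrm{Lev}_i$, along which the level does not decrease;
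- if $y$ has level $z$ and $z'\le z$, then exactly one $y'\sqsubseteq_iy$ has level $z'$;
- for $z,z'\in Z$, $R_i(z,z',y,y')$ holds iff $y,y'$ are $\sqsubseteq_i$-comparable and have levels $z,z'$.

Let $\mathrm{ch}_i$ be $Q^2yy'\,(y\sqsubseteq_iy'\vee y'\sqsubseteq_iy)$, which says that there is an uncountable chain. Consider the sequent

$$\mathrm{Hom}_\ell,\ \tau,\ \mathrm{ch}_1,\dots,\mathrm{ch}_\ell\Rightarrow\mathrm{ch}_0 .$$

First we show that it is valid. In a model of $\tau$, comparable elements of the same level are equal, and two elements below a third are comparable. So the downward closure of an uncountable $\sqsubseteq_i$-chain is a chain with exactly one element $f_i(z)$ at each level $z$ in some uncountable initial segment $J_i$ of $Z$. Let $J$ be the smallest of $J_1,\dots,J_\ell$. By $\mathrm{Hom}_\ell$, the elements $h(f_1(z),\dots,f_\ell(z))$ for $z\in J$ are pairwise $\sqsubseteq_0$-comparable and have distinct levels. Hence $\mathrm{ch}_0$ holds.

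Now take the obstruction of Lemma 3.3, with $E=\emptyset$. Order $Z=\omega_1$ as usual, and let $\mathrm{Lev}_i$ send each node of colour $i$ to its site. For $\alpha\le\beta$ we have $I_\alpha\subseteq I_\beta$ and $W_\alpha\subseteq W_\beta$. Let $\langle i,\alpha,u\rangle\sqsubseteq_i\langle i,\beta,u'\rangle$ mean that $\alpha\le\beta$ and $u$ is a restriction of $u'$. These relations are $\Lambda$-invariant, and the resulting base satisfies $\tau$.

For $i\ge1$, the nodes $\langle i,\alpha,0\rangle$ form an uncountable chain. There is no uncountable chain of colour 0, since its downward closure would give a section over $Z$. By Corollary 3.9, the sequent is unprovable. ∎

### 4.3. Quantifiers which express finiteness

**Definition 4.4.** $L(\mathbf Q_0)$ *expresses finiteness over* $\mathcal K$ if it has a sentence $\theta$, with a unary predicate $U$ and without function symbols, such that:

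- $U$ is finite in every model of $\theta$ in $\mathcal K$;
- for every $r$, the sentence $\theta$ has a model in $\mathcal K$ with $|U|\ge r$ which remains a model whenever finitely many elements are added to its domain and its relations are left unchanged.

**Examples 4.5.**

1. First-order logic expresses finiteness over finite structures: take a tautology.
2. With the quantifier "infinitely many", let $\theta$ deny that $U$ is infinite.
3. With "as many as" or "more than", let $\theta$ say that removing some element changes the cardinality of $U$.
4. With the ancestral, let $\theta$ say that a binary relation is a partial function, and that from some point one can reach both a point without a successor and every element of $U$.

**Theorem 4.6.** *Suppose that $L(\mathbf Q_0)$ expresses finiteness over $\mathcal K$. For every $m\geq 1$ there is a $\mathcal K$-valid sequent of $L(\mathbf Q_0)$ which is unprovable in every finitary calculus of arity at most $m$, over any $L(\mathbf Q)$ with $\mathbf Q\supseteq\mathbf Q_0$, that is sound over $\mathcal K$.*

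*Proof.* Put $\ell=m+1$. We replace the assertions $HR_i$ and $\neg HR_0$ by first-order conditions which have the same effect when $U$ is finite.

Take new predicates $Z,W,P$ (unary), $\mathrm{Inc},\mathrm{Mk}_i$ (binary) and $\mathrm{Ap},\mathrm{Val}_i$ (ternary). Write $\mathrm{Node}_i(z,y)$ for $R_i(z,z,y,y)$. Write $\mathrm{Ap}(e,z,\cdot)$ for $\{y:\mathrm{Ap}(e,z,y)\}$, and similarly for $\mathrm{Val}_i$. Let $\rho$ be the conjunction of the following first-order statements, in which $z,z'$ range over $Z$, $w,w'$ over $W$, $e,e'$ over $P$, and $1\le i\le\ell$.

- **(a)** $Z\cup W\subseteq U$ and $P\ne\emptyset$.
- **(b)** For all $e,z,y$ with $\mathrm{Node}_0(z,y)$, some $e'$ has $\mathrm{Ap}(e',z,\cdot)=\{y\}$ and $\mathrm{Ap}(e',z',\cdot)=\mathrm{Ap}(e,z',\cdot)$ for all $z'\ne z$.
- **(c)** For every $e$ there are $z,z',y,y'$ with $\mathrm{Ap}(e,z,y)$, $\mathrm{Ap}(e,z',y')$ and $\neg R_0(z,z',y,y')$.
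- **(d)** For every $z$ there is $y$ with $\mathrm{Node}_i(z,y)$, and for every $w$ there is $b$ with $\mathrm{Mk}_i(w,b)$.
- **(e)** If $\mathrm{Node}_i(z,y)$, $\mathrm{Inc}(z,w)$ and $\mathrm{Mk}_i(w,b)$, then some $y'$ with $\mathrm{Node}_i(z,y')$ has $\mathrm{Val}_i(y',w,\cdot)=\{b\}$ and $\mathrm{Val}_i(y',w',\cdot)=\mathrm{Val}_i(y,w',\cdot)$ for all $w'\ne w$.
- **(f)** If $\mathrm{Node}_i(z,y)$, $\mathrm{Node}_i(z',y')$, and $\mathrm{Val}_i(y,w,\cdot)=\mathrm{Val}_i(y',w,\cdot)$ for all $w$ with $\mathrm{Inc}(z,w)$ and $\mathrm{Inc}(z',w)$, then $R_i(z,z',y,y')$.

Let $\theta$ be as in Definition 4.4, sharing only $U$ with $\rho$. The required sequent is

$$\mathrm{Hom}_\ell,\ \theta,\ \rho\Rightarrow .$$

*It is $\mathcal K$-valid.* Suppose that its antecedent holds in a member of $\mathcal K$. By (a), $Z$ and $W$ are finite. Fix $i\ge1$, and use (d) to choose $b_w$ with $\mathrm{Mk}_i(w,b_w)$ for each $w$. By (d) and finitely many uses of (e), for each $z$ there is $y_{i,z}$ such that $\mathrm{Node}_i(z,y_{i,z})$, and $\mathrm{Val}_i(y_{i,z},w,\cdot)=\{b_w\}$ whenever $\mathrm{Inc}(z,w)$. By (f), $R_i(z,z',y_{i,z},y_{i,z'})$ holds for all $z,z'$.

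By $\mathrm{Hom}_\ell$, the elements $y_z=h(y_{1,z},\dots,y_{\ell,z})$ satisfy $R_0(z,z',y_z,y_{z'})$ for all $z,z'$. Finitely many uses of (b) give an $e$ with $\mathrm{Ap}(e,z,\cdot)=\{y_z\}$ for all $z$. This contradicts (c).

*It is unprovable.* Suppose that it has a proof within a finite set $V$. Take $\kappa=|V|+1$ and the obstruction of Lemma 3.2. Choose a model $M$ of $\theta$ as in Definition 4.4 with $|U|\ge|Z|+|W|$, and identify $Z\cup W$ with a subset of $U$. Let $E$ consist of the remaining elements of $M$ and a disjoint copy $P$ of the set of selections. Then $D$ is the domain of $M$ with finitely many elements added, so structures on $D$ belong to $\mathcal K$.

Let $\mathfrak B$ have the relations of $M$, the relations $R_i$, the sets $Z,W,P$, and the relations consisting of exactly the following tuples:

- $\mathrm{Ap}(e,z,\langle0,z,e_z\rangle)$, for selections $e$ and sites $z$;
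- $\mathrm{Inc}(z,w)$, for $w\in W_z$;
- $\mathrm{Mk}_i(w,\langle i,w,a\rangle)$, for $w\in W$ and $a\in A$;
- $\mathrm{Val}_i(\langle i,z,u\rangle,w,\langle i,w,u(w)\rangle)$, for $u\in F_z$ and $w\in W_z$.

All of these are $\Lambda$-invariant; for the relations of $M$, this is because $\Lambda$ fixes $M$ pointwise. The sentence $\theta$ holds in $\mathfrak B$ by the choice of $M$. Statement (c) is (O1), and the other parts of $\rho$ hold by construction. This contradicts Corollary 3.9. ∎

For recursive calculi, incompleteness here already follows from Trakhtenbrot's theorem. Theorem 4.6 shows that it persists after *all* sound finitary rules of a given arity have been added. In particular, no set of schemata of bounded arity axiomatizes first-order validity in finite structures.

We can now give an exact characterization over countable structures. Say that $L(\mathbf Q_0)$ *relativizes* if the following holds. For each sentence $\theta$ without function symbols and each new unary predicate $P$, some sentence $\theta^P$ without function symbols expresses, when $P\ne\emptyset$, that the substructure on $P$ satisfies $\theta$.

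**Theorem 4.7.** *Suppose that $L(\mathbf Q_0)$ relativizes and that its quantifiers bind a bounded number of variables. Let $\mathcal K$ be the class of countable structures. Then the following statements are equivalent:*

1. *Every quantifier in $\mathbf Q_0$ is first-order definable over $\mathcal K$.*
2. *Some finitary calculus of bounded arity over $L(\mathbf Q_0)$ is strongly sound over $\mathcal K$ and proves all $\mathcal K$-valid sequents of $L(\mathbf Q_0)$.*
3. *For some $\mathbf Q\supseteq\mathbf Q_0$, some finitary calculus of bounded arity over $L(\mathbf Q)$ is sound over $\mathcal K$ and proves all $\mathcal K$-valid sequents of $L(\mathbf Q_0)$.*

*Proof.* First we prove that (1) implies (2). Add to $\mathrm{LK}(\mathbf Q_0)$, for each $Q$, the axiom which equates $Q\bar x(p_1(\bar x),\dots,p_n(\bar x))$ with its first-order definition. Every formula is then provably equivalent to a first-order formula. Completeness follows from that of LK and the Löwenheim–Skolem theorem. Clearly (2) implies (3).

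To prove that (3) implies (1), suppose that some $Q\in\mathbf Q_0$ is not first-order definable over $\mathcal K$. By Theorem 4.6 it suffices to show that $L(\mathbf Q_0)$ expresses finiteness over $\mathcal K$. This step is Lindström's argument [13].

Equivalence up to quantifier rank $r$ has finitely many classes in the vocabulary of $Q$, each first-order definable. So for every $r$ there are countable structures $\mathfrak A_r\in\tilde Q$ and $\mathfrak A'_r\notin\tilde Q$ which agree on all sentences of rank at most $r$. Using relativization, write a sentence $\theta_0$ which says:

- two non-empty sets carry structures of which the first is in $\tilde Q$ and the second is not;
- $U$ is linearly ordered with a last element, and every element that is not least has an immediate predecessor;
- each $u\in U$ is associated with a non-empty set of elements which code, through a ternary predicate, partial isomorphisms between the two structures;
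- if $u'$ immediately precedes $u$, each map associated with $u$ extends to one associated with $u'$ which covers any prescribed element of either structure.

By Fraïssé's theorem, $\mathfrak A_r$ and $\mathfrak A'_r$ yield a countable model of $\theta_0$ with $|U|=r+1$. If $U$ were infinite in a countable model, the successive predecessors of its last element would supply a back-and-forth system. The two structures would then be isomorphic, which is impossible. So, for a new predicate $P$, the sentence $\theta_0^P\wedge\exists x\,P(x)\wedge\forall x\,(U(x)\to P(x))$ satisfies Definition 4.4. ∎

**Corollary 4.8.** *Suppose that $L(\mathbf Q_0)$ relativizes and that each of its satisfiable sentences has a countable model. If some finitary calculus of bounded arity, sound over all structures, proves all its valid sequents, then $L(\mathbf Q_0)$ is equivalent to first-order logic.*

*Proof.* In $L(\mathbf Q_0)$, validity coincides with validity over countable structures. By Theorem 4.7, each quantifier has a first-order definition over countable structures. The equivalence stating this definition is therefore valid. ∎

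This is Lindström's second theorem [13], with bounded arity in place of recursive enumerability.

## 5. Summary and further research

We have shown that the elementary logic of the Henkin quantifier lies outside every calculus of bounded arity. No extension of canonical calculi which keeps finitely many schematic rules can capture it, whether or not it admits cut-elimination. Some further device is necessary, such as the function parameters of [14], the global conditions of [5], or rules of unbounded arity. The same construction shows that completeness is out of reach of bounded arity for the Magidor–Malitz quantifier and, in the finitary case, for all quantifiers which express finiteness.

Several questions remain. The sequents $S_{m+1}$ use function symbols of growing arity. This is unavoidable at our level of generality, since all valid sequents of a fixed finite vocabulary may be taken as axioms. We do not know whether a *finite* sound calculus without auxiliary quantifiers can prove all theorems of LKH in the vocabulary of graphs.

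Theorem 4.7 does not extend to arbitrary structures, because "uncountably many" has a finite calculus [9]. A characterization of the quantifiers which have complete calculi of bounded arity over all structures is still missing. By Theorems 4.3 and 4.6, their logics can define neither $Q^2$ nor finiteness.

## Appendix A. Proofs of selected propositions

**Proof of Proposition 2.6.** If $G$ is strongly sound, there is nothing to prove. Suppose that $G$ is finitary and sound. We use a substitution by cases, of the kind familiar from the theory of structural completeness (cf. [17]).

For each predicate letter $p$ choose a fresh symbol $p^\circ$ of the same arity. Let $\alpha^\circ$ result from $\alpha$ by replacing each $p$ by $p^\circ$ and instantiating the function letters according to $\chi$. Let $\eta$ be the conjunction of the formulas

$$\forall\bar v\,\Big(\bigwedge\Gamma^\circ\to\bigvee\Delta^\circ\Big),$$

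where $\Gamma\Rightarrow\Delta$ ranges over $\Theta$ and $\bar v$ lists the free variables of $\Gamma\Rightarrow\Delta$. All free variables of $\eta$ are parameters of $\chi$. We may assume that none of them is in a list $\bar x$ attached to a letter. Let $\chi'$ agree with $\chi$ on function letters, and put

$$\chi'[p]=(\eta\wedge p^\circ(\bar x))\vee(\neg\eta\wedge\chi[p]).$$

For every subformula $\alpha$ of the rule, $\mathrm{LK}(\mathbf Q)$ proves

$$\eta\Rightarrow\chi'[\alpha]\leftrightarrow\alpha^\circ\qquad\text{and}\qquad\neg\eta\Rightarrow\chi'[\alpha]\leftrightarrow\chi[\alpha].$$

This follows by induction on $\alpha$. The quantifier step uses extensionality and the fact that no variable of the rule is free in $\eta$.

Every sequent in $\chi'[\Theta]$ is now provable in $G\cup\mathrm{LK}(\mathbf Q)$, by cases. Under $\eta$ it follows from the corresponding conjunct of $\eta$. Under $\neg\eta$ it follows from the corresponding member of $\chi[\Theta]$. Applying the rule gives $\chi'[C]$. Hence the sequent $C^\circ$, with $\eta$ added on the left, is provable, and so it is $\mathcal K$-valid.

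Interpret each $p^\circ$ in $M$ as $p^{\mathfrak A}$. Under any assignment which agrees with $s$ on the parameters, $\alpha^\circ$ holds in this structure iff $\alpha$ holds in $\mathfrak A$. If $\Theta$ is valid in $\mathfrak A$, then $\eta$ holds under every such assignment, and hence so does $C^\circ$. Thus $C$ is valid in $\mathfrak A$. ∎

For Theorem 3.8 we need a substitution lemma. All formulas are again written with variables from $V$.

**Lemma A.1.** *Let $\varphi'$ result from $\varphi$ by simultaneously substituting terms $t_x$ for its free variables $x$, with bound variables renamed in any way that avoids capture. Let $c$ be good on $s[\varphi']$, and let $s'(x)$ be the value of $t_x$ in $M_c$ under $s$. Then $c$ is good on $s'[\varphi]$, and $c,s\Vdash\varphi'$ iff $c,s'\Vdash\varphi$.*

*Proof.* By Lemma 3.5(4), $\sigma(s'[\varphi])\subseteq\sigma(s[\varphi'])$. This gives goodness. We prove the equivalence by induction on $\varphi$. The atomic case is ordinary substitution in $M_c$.

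Let $\varphi=Q\bar y(\dots,\psi,\dots)$ and $\varphi'=Q\bar v(\dots,\psi',\dots)$. Here $\psi'$ results from $\psi$ by substituting $\bar v$ for $\bar y$, and $t_x$ for each other free variable $x$. None of these terms $t_x$ contains a variable from $\bar v$. It suffices to show that $\|\psi'\|^{\bar v}_{c,s}=\|\psi\|^{\bar y}_{c,s'}$.

Given $\bar b$, let $c'$ be suitable for $\bar b$ in the definition of the left-hand side. By Lemma 3.5(4), each of these terms $t_x$ has the value $s'(x)$ in $M_{c'}$ under $s(\bar b/\bar v)$. By the same lemma, $c'$ agrees with $c$ on the sites of these values. The induction hypothesis and Lemma 3.7(1) show that $c'$ is good on $s'(\bar b/\bar y)[\psi]$, and that

$$c',s(\bar b/\bar v)\Vdash\psi'\iff c',s'(\bar b/\bar y)\Vdash\psi .$$

Thus $c'$ is also suitable for $\bar b$ in the definition of the right-hand side. Lemma 3.7(3) completes the proof. ∎

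In particular, renaming bound variables does not affect $\Vdash$.

**Proof of Theorem 3.8.** We use induction on the proof. Consider an application of $\Theta/C$ with instantiation $\chi$, whose premises are provable and forced. Let $s$ be an assignment and let $c$ be good on $s[\chi[C]]$. Let $X$ be the set of values under $s$ of the parameters of $\chi$. By Lemmas 3.5(2) and 3.7(1), we may assume that $c$ is good on $X\cup s[C]$.

Define an ordinary structure $\mathfrak A$ on $D$ for the letters of the rule:

- $p^{\mathfrak A}=\|\chi[p]\|^{\bar x}_{c,s}$;
- $f^{\mathfrak A}(\bar b)$ is the value of $\chi[f]$ in $M_c$ under $s(\bar b/\bar x)$.

The first clause is meaningful because $p$ has at most $m$ arguments.

*Claim.* Let $s'$ agree with $s$ on the parameters, and let $c'=_Xc$.

1. For every term $t$ of the rule, the value of $\chi[t]$ in $M_{c'}$ under $s'$ equals the value of $t$ in $\mathfrak A$ under $s'$.
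2. For every subformula $\alpha$ of the rule, if $c'$ is good on $X\cup s'[\alpha]$, then $c',s'\Vdash\chi[\alpha]$ iff $\mathfrak A,s'\models\alpha$.

We prove (1) by induction on $t$. Variables are immediate. Let $t=f(\bar t)$, and let $\bar b$ be the common values of the arguments. The value of $\chi[t]$ in $M_{c'}$ under $s'$ is that of $\chi[f]$ in $M_{c'}$ under $s(\bar b/\bar x)$. Since $\bar b$ has length at most $m$, Lemma 3.5(4) allows us to replace $c'$ by $c$. The value is therefore $f^{\mathfrak A}(\bar b)$.

We prove (2) by induction on $\alpha$.

- If $\alpha$ is an equation, use (1).
- Let $\alpha=p(\bar t)$, and let $\bar b$ be the values given by (1). By Lemmas A.1 and 3.7(1), $c'$ is good on $s(\bar b/\bar x)[\chi[p]]$, and $c',s'\Vdash\chi[\alpha]$ iff $c',s(\bar b/\bar x)\Vdash\chi[p]$. Since $c'=_Xc$, the selection $c'$ is suitable for $\bar b$ in the definition of $p^{\mathfrak A}$. By Lemma 3.7(3), the last condition holds iff $\bar b\in p^{\mathfrak A}$.
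- Let $\alpha=Q\bar y(\beta_1,\dots,\beta_n)$. No variable in $\bar y$ is a parameter. Given $\bar b$, let $Y$ consist of $X\cup s'[\alpha]$ and the entries of $\bar b$. This is the image of a finite subset of $V$ under $s'(\bar b/\bar y)$, so it is small. By Lemma 3.5(2), some $c''$ is good on $Y$ and agrees with $c'$ on the sites of $X\cup s'[\alpha]$. By Lemma 3.7(3) and the induction hypothesis,
$$\bar b\in\|\chi[\beta_j]\|^{\bar y}_{c',s'}\iff c'',s'(\bar b/\bar y)\Vdash\chi[\beta_j]\iff\mathfrak A,s'(\bar b/\bar y)\models\beta_j .$$
So $\tilde Q$ is applied to the same relations on both sides.

This proves the claim.

Now let $\Sigma\in\Theta$. Any assignment to its free variables extends to an $s'$ which agrees with $s$ on the parameters, since no parameter occurs in the rule. Choose $c'=_Xc$ good on the small set $X\cup s'[\Sigma]$. As $\chi[\Sigma]$ is forced, the claim shows that $\Sigma$ holds in $\mathfrak A$ under $s'$. Hence $\Theta$ is valid in $\mathfrak A$.

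By Proposition 2.6, applied with $M=M_c$, the conclusion $C$ is valid in $\mathfrak A$. Apply the claim with $c'=c$ and $s'=s$. It shows that $c,s\Vdash\varphi$ fails for some $\varphi$ on the left of $\chi[C]$ or holds for some $\varphi$ on its right. Thus $\chi[C]$ is forced. ∎
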